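\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Transition state theory and the escape of hard disks and spheres from a close-packed crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time $\tau$ in which a large number $N$ of hard disks ($d=2$) or spheres ($d=3$) escape from the close-packed crystal is bounded from above and below, with no approximation to the hard-core interaction. We prove that the neck leading to a change of neighbors opens at $\phi_J-\phi=N^{-1/d+o(1)}$. For $\phi_J-\phi$ between about $N^{-1/d}$ and $N^{-1/(d+1)}$ we prove that $\ln\tau=(\phi_J-\phi)^{-d+o(1)}$, a generalized Vogel--Fulcher--Tammann law whose exponent is the dimension. The law holds for transition state theory with the best dividing surface and for Brownian dynamics, and its lower bound holds for Newtonian dynamics. It also governs the hop of a single vacancy. In the Salsburg--Wood approximation the lower bound on the barrier holds for every $N$.
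\end{abstract}
\maketitle

\section{Introduction}

Dense hard spheres rearrange slowly because they must pass through narrow necks in configuration space. Barnett-Jones et al.~\cite{BJ} combined transition state theory with the approximation of Salsburg and Wood~\cite{SW} to obtain the rate
\begin{equation}
\frac1\tau\propto\frac{(1-\phi/\phi_{\rm Neck})^{Nd-1}}{(1-\phi/\phi_J)^{Nd}},
\label{BJrate}
\end{equation}
which they confirmed for five disks. Here $\phi$ is the packing fraction, $\phi_J$ is its value in the jammed inherent state, and the neck opens at $\phi_{\rm Neck}$. For large $N$ they assumed that $\phi_J-\phi_{\rm Neck}$ is of order $1/N$, and arrived at
\begin{equation}
\ln\tau\sim(\phi_J-\phi)^{-\delta}
\label{VFT}
\end{equation}
with $\delta=1$, the Vogel--Fulcher--Tammann (VFT) law. A larger exponent, such as the $\delta=2$ fitted in Ref.~\cite{Brambilla}, needed a further hypothesis on the Stillinger map.

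The VFT form has since been worked out in detail for disks in narrow channels~\cite{GM1,GM2,RGM}. For bulk crystals there are simulations of vacancy hopping~\cite{Meer} and elastic estimates of defect free energies~\cite{Pronk}. For the fluid, an approximate theory that includes elastic distortion gives a barrier growing faster than the pressure~\cite{MS}. Rigorous work concerns static stability~\cite{BD,BBC,Connelly} and orientational order~\cite{Gaal}. We know of no earlier proof of a law of the form (\ref{VFT}) for bulk disks or spheres. This paper gives one for the crystalline inherent state, and the exponent turns out to be $\delta=d$.

We first fix some terms. Let $\Lambda$ be the triangular lattice ($d=2$) or the face-centered cubic lattice ($d=3$), with unit nearest-neighbor vectors. Choose a basis $e_1,\dots,e_d$ of such vectors at $60^\circ$ to one another. The periodic box spanned by the vectors $ne_k$ has $N=n^d$ sites. The spheres (a word that will include disks) have diameter $1-\epsilon$, so that $\phi=\phi_J(1-\epsilon)^d$. Their mass and $k_BT$ are both $1$.

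Sphere $i$ has its center at $i+u_i$. A \emph{bond} $b=(i,e)$ joins $i$ to $i+e$, where $e$ runs over one vector from each of the $q$ opposite pairs of nearest-neighbor vectors ($q=3$ or $6$). Put
\[
\nabla_bu=u_{i+e}-u_i,\quad s_b=e\cdot\nabla_bu,\quad g_b=\epsilon+s_b .
\]
We call $g_b$ the \emph{gap} and $\xi=\max_b|\nabla_bu|$ the \emph{distortion}. A configuration is \emph{allowed} if no spheres overlap. Configurations that differ by a rigid translation are identified, and volumes are measured in the space $\sum_iu_i=0$, of dimension $D=d(N-1)$.

The \emph{crystal state} $\Omega$ is the set of allowed configurations with $\xi\le\eta$, where $\eta$ is a small fixed number. Its volume is $Z$. Let $\Omega'$ be the union of the copies of $\Omega$ obtained by reassigning spheres to sites in any way other than a lattice translation. When $\xi\le2\eta$ each sphere has its original neighbor in every direction. A path from $\Omega$ to $\Omega'$ must therefore cross the \emph{shell}, the set of allowed configurations with $\eta\le\xi\le2\eta$.

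A \emph{dividing surface} is a piecewise smooth hypersurface met by every allowed path from $\Omega$ to $\Omega'$. Let $Z^\ddagger$ be the infimum of the areas of such surfaces. The rate of variational transition state theory~\cite{VT} is
\begin{equation}
\frac1\tau=\frac{1}{\sqrt{2\pi}}\frac{Z^\ddagger}{Z}.
\end{equation}
For Brownian spheres with unit diffusion constant, the equilibrium number of completed passages from $\Omega$ to $\Omega'$, per unit time spent in $\Omega$, is~\cite{EV}
\begin{equation}
\frac1{\tau_B}=\frac1Z\inf_\Psi\int|\partial\Psi|^2 .
\label{cap}
\end{equation}
The integral is over allowed configurations, $\partial$ is the gradient in configuration space, and $\Psi$ equals $0$ on $\Omega$ and $1$ on $\Omega'$. Throughout, $C$ and $c$, with or without subscripts, are positive constants that depend only on $d$.

\begin{theorem}
Let $0<\kappa<1$ and fix $\eta$ sufficiently small, depending on $\kappa$. The following statements hold for the perfect crystal and for the crystal with one vacancy.

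(a) For large $n$, the shell is empty if $\epsilon\le n^{-1-\kappa}$, while an allowed path joins the undistorted lattice to $\Omega'$ if $\epsilon\ge C_0/n$.

(b) If $\epsilon$ is sufficiently small and
\begin{equation}
(C_0/\epsilon)^d\le N\le\epsilon^{-d-1+\kappa},
\label{window}
\end{equation}
then
\begin{equation}
\epsilon^{-d+\kappa}\le\ln\tau\le C\epsilon^{-d},
\label{main}
\end{equation}
and the same bounds hold for $\ln\tau_B$.

(c) Under the conditions of (b), start Newtonian dynamics from a uniformly chosen point of $\Omega$, with Maxwellian velocities. The probability that $\xi$ reaches $2\eta$ before the time $\exp(\epsilon^{-d+\kappa})$ is at most $\exp(-\epsilon^{-d+\kappa})$.
\end{theorem}

The reason for the exponent is that a sphere displaced by a finite amount pushes its neighbors out to a distance of order $1/\epsilon$. About $\epsilon^{-d}$ spheres then each lose an entropy of order one. Section~\ref{linear} exhibits this in the Salsburg--Wood approximation. Sections~\ref{config} and \ref{dyn} prove the theorem for the perfect crystal, Sec.~\ref{vac} adds the vacancy, and Sec.~\ref{disc} describes what is left open.

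\section{The linearized system}
\label{linear}

Neighbors do not overlap if $|e+\nabla_bu|\ge1-\epsilon$. This condition follows from $g_b\ge0$, and it implies
\begin{equation}
s_b\ge-\epsilon-\tfrac12|\nabla_bu|^2 .
\label{allowed}
\end{equation}
Other pairs cannot overlap when $\xi$ is small, since their sites are at least $\sqrt2$ apart and $|u_j-u_i|\le C\xi|j-i|$. The Salsburg--Wood approximation replaces the crystal state by the polytope $P_0$ on which all $g_b\ge0$. We write $V_0$ for its volume and ${\rm Prob}$ for the uniform probability on it.

Each nearest-neighbor vector $e$ is a side of elementary triangles, which lie in one close-packed plane if $d=2$ and in two if $d=3$. This gives a property that we use twice:

(S) The vector $e$, together with either of the other two sides from each of these triangles, spans $\mathbb R^d$.

\emph{Korn's inequality.} In Fourier space $\hat s_e=z_e\,e\cdot\hat u$, where $z_e=\exp({\rm i}k\cdot e)-1$. Write this as $\hat s=M\hat u$. The largest $|z_e|$ is comparable to $|k|$, the distance of $k$ from the reciprocal lattice. In each triangle containing that $e$, another side $e'$ has $|z_{e'}|\ge|z_e|/2$. By (S), $M^*M\ge c|k|^2$.

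Hence $\nabla u=\mathcal Gs$, where $\mathcal G$ is the convolution with symbol $z_e(M^*M)^{-1}M^*$, set to zero at $k=0$. The $j$th derivatives of the symbol are $O(|k|^{-j})$. Split it smoothly into pieces supported where $|k|\sim2^{-m}$. Integration by parts bounds the kernel of each piece by $C2^{-md}(1+2^{-m}|i|)^{-d-1}$, which has a bounded sum over sites. Only $O(\ln n)$ pieces meet a nonzero wave vector of the box. The $\ell^p$ operator norms thus satisfy
\begin{equation}
\|\mathcal G\|_2\le C,\qquad \|\mathcal G\|_1,\ \|\mathcal G\|_\infty\le C\ln n .
\label{korn}
\end{equation}

\emph{The cost of opening gaps.} For any numbers $h_b$, let $P(h)$ be the polytope on which $s_b\ge-h_b$ for all $b$, and let $V(h)$ be its volume. It is bounded, by Eq.~(\ref{korn}) and because $\sum_bs_b=0$. Suppose it is not empty.

The symmetries of $\Lambda$ preserve volume and act transitively on the bonds. The Minkowski average of the images of $P(h)$ under these symmetries therefore lies in $P(\bar h)=(\bar h/\epsilon)P_0$, where $\bar h$ is the mean of the $h_b$. The Brunn--Minkowski inequality~\cite{Gardner} says that the $D$th root of the volume is concave under Minkowski averages. It gives
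\begin{equation}
\frac{V(h)}{V_0}\le\Big(\frac{\bar h}{\epsilon}\Big)^{D}\le\exp\Big[f\sum_b(h_b-\epsilon)\Big],
\label{BM}
\end{equation}
where $f=D/(qN\epsilon)$ lies between $1/(3\epsilon)$ and $d/(q\epsilon)$. In particular, for $a_b\ge0$,
\begin{equation}
{\rm Prob}(g_b\ge a_b\text{ for all }b)\le\exp\Big(-\sum_b\frac{a_b}{3\epsilon}\Big).
\label{joint}
\end{equation}
For $\theta=1/(6\epsilon)$, write $\exp(\theta g)=1+\int_0^g\theta\exp(\theta a)\,da$, multiply out, and apply Eq.~(\ref{joint}) to each term. For any set $\mathcal B$ of bonds the average over $P_0$ then obeys
\begin{equation}
\Big\langle\exp\Big(\theta\sum_{b\in\mathcal B}g_b\Big)\Big\rangle\le2^{|\mathcal B|}.
\label{moment}
\end{equation}

\emph{A gap cannot open alone.} For a single gap of order one, Eq.~(\ref{joint}) gives the VFT barrier $c/\epsilon$. The geometry of the lattice forces a larger one.

Take a hexagon in a close-packed plane, with corners $i+rw_k$, where the $w_k$ are the six nearest-neighbor vectors of the plane in cyclic order. Let $U_k$ be the displacements of the corners. Since $w_{k-1}+w_{k+1}=w_k$,
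\[
\sum_k(w_{k+1}-w_k)\cdot(U_{k+1}-U_k)=\sum_kw_k\cdot(U_k-u_i).
\]
So the total gap on the perimeter equals the total gap on the six spokes.

Let $u\in P_0$, and let $I$ be a straight run of at most $R$ bonds with total gap $g(I)$. In a close-packed plane through $I$, center hexagons of radii $R+1,\dots,2R$ on one end of $I$. Their perimeters are disjoint and carry a total gap of at least $Rg(I)$.

If $d=2$, take $I$ to be a given bond $b$. If $d=3$, first draw hexagons of radii $1,\dots,R$ about an end of $b$, in a plane containing $b$. Take for $I$ each of their sides in turn, using the second close-packed plane through that side. For corresponding sides of different hexagons these planes are parallel and distinct, so no bond is counted more than six times. In both cases the set $\mathcal B$ of bonds within distance $3R$ of $b$ satisfies
\[
\sum_{b'\in\mathcal B}g_{b'}\ge R^{d-1}g_b/6 .
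\]

By Eq.~(\ref{moment}), the probability that $g_b\ge\lambda\epsilon$ is at most $\exp(CR^d-\lambda R^{d-1}/36)$. Take $R=\lfloor c\lambda\rfloor$ with $c$ small. The gaps on a closed lattice line add up to $n\epsilon$, so only $\lambda\le n$ matters and $\mathcal B$ does not wrap around the box. We obtain, for every $N$ and all $\lambda\ge C$,
\begin{equation}
{\rm Prob}(g_b\ge\lambda\epsilon)\le\exp(-c\lambda^d).
\label{tail}
\end{equation}
A gap of order one thus costs a free energy of order $\epsilon^{-d}$ or more, even in the thermodynamic limit.

\section{Configurations of the hard-sphere crystal}
\label{config}

Real spheres can roll around one another, so their gaps can be negative and the hexagon argument fails. We replace it by an estimate that passes from one length scale to the next. Its starting point resembles the local boundedness estimate for monotone maps~\cite{AA}.

Let $u$ be allowed, with $\xi\le2\eta$, and regard it as a periodic function on $\Lambda$. For integer $r\ge1$ let $B(i,r)$ be the box of sites $i+\sum m_ke_k$ with $|m_k|\le r$. Write $\langle\cdot\rangle_{i,r}$ for an average over its sites $j$, and define
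\begin{align*}
A(r)&=\epsilon r+\max_i\big\langle|u_j-\langle u\rangle_{i,r}|\big\rangle_{i,r},\\
S(r)&=\max_i\Big\langle\sum_e|\nabla_{(j,e)}u|^2\Big\rangle_{i,r}.
\end{align*}
Then $A(1)\ge c\xi$. Covering a box by smaller, overlapping ones gives $A(4r)\le CA(r)$ and $S(4r)\le CS(r)$.

\emph{The nonlinear term.} Choose a cutoff $0\le\chi\le1$ that equals $1$ on $B(i,2r)$, vanishes outside $B(i,3r)$, and has $|\nabla\chi|\le C/r$. Put $a=\langle u\rangle_{i,4r}$. Apply the $\ell^2$ bound in Eq.~(\ref{korn}) to $\chi(u-a)$, in a periodic box large enough to contain its support. Since $|s_b|\le2\eta$, and $|u-a|\le C\eta r$ on $B(i,4r)$,
\[
\sum_{j\in B(i,r),\,e}|\nabla_{(j,e)}u|^2\le C\eta\Big[\sum_{j,e}\chi_j|s_{(j,e)}|+r^{d-1}A(r)\Big].
\]
Equation~(\ref{allowed}) gives $|s_b|\le s_b+2\epsilon+|\nabla_bu|^2$. Summation by parts gives $\sum\chi_js_{(j,e)}\le Cr^{d-1}A(r)$. Hence $S(r)\le C\eta[A(r)/r+S(r)]$, and for small $\eta$,
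\begin{equation}
S(r)\le C\eta A(r)/r .
\label{cacc}
\end{equation}

\emph{From one scale to the next.} Let $\rho=Kr$, with $K$ a large integer. Fix a vector $a$ and put $F(i)=\langle|u_j-a|\rangle_{i,r}$. For $1\le m\le\rho$, sum Eq.~(\ref{allowed}) along the line from $j$ to $j+me$. This bounds $e\cdot(u_j-a)$ from above. The line from $j-me$ to $j$ bounds it from below. Averaging over $j$,
\[
\langle|e\cdot(u_j-a)|\rangle_{i,r}\le F(i+me)+F(i-me)+\Delta,
\]
where $\Delta=2\rho[\epsilon+S(r)]$.

If $W$ is a proper subspace of $\mathbb R^d$, the nearest-neighbor directions outside $W$ span $\mathbb R^d$. This follows from (S), because a triangle with one side outside $W$ has a second side outside $W$. Therefore
\begin{equation}
F(i)\le C\sum_{e\notin W}\frac1\rho\sum_{1\le|m|\le\rho}F(i+me)+C\Delta .
\label{line}
\end{equation}

Use this inequality $d$ times in succession, taking for $W$ the span of the directions already used. Each resulting sequence of $d$ directions is linearly independent, so it leads to distinct points of $B(i,d\rho)$. Thus $F(i)\le C\langle|u_j-a|\rangle_{i,4\rho}+C\Delta$. With $a=\langle u\rangle_{i,4\rho}$ and Eq.~(\ref{cacc}) we find
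\[
A(r)\le CA(Kr)+CK\eta A(r).
\]
If $K\eta$ is small, then $A(r)\le C_1A(Kr)$, and $C_1$ does not depend on $K$.

Set $\alpha=\kappa/(2d)$. Choose $K$ so that $K^\alpha\ge2C_1$, and then choose $\eta$ so that $K\eta$ is small. Iteration shows that every configuration in the shell has
\begin{equation}
A(R)\ge c\eta R^{-\alpha},\qquad R=K,K^2,\dots
\label{spread}
\end{equation}

Now suppose that $s=\bar s+s'$, where $|s'_b|\le\mu$ and $\sum_b|\bar s_b|=Q$. For $R\le n/3$, Eq.~(\ref{korn}) bounds the sum of $|\nabla_bu|$ over a box $B(i,R)$ by $C(\mu R^d+Q)\ln n$. The Poincar\'e inequality on that box and Eq.~(\ref{spread}) give
\begin{equation}
c\eta R^{-\alpha}\le\epsilon R+C\big(\mu R+QR^{1-d}\big)\ln n .
\label{crack}
\end{equation}

\emph{The closed neck.} Since $\sum_bs_b=0$, Eqs.~(\ref{allowed}) and (\ref{korn}) give
\[
\sum_b|s_b|\le2qN\epsilon+C\eta\sum_b|s_b|,
\]
so $\sum_b|s_b|\le CN\epsilon$. In Eq.~(\ref{crack}) take $\bar s=s$, $\mu=0$, and $R$ the largest power of $K$ below $n/3$. If the shell is not empty, $\epsilon n^{1+\alpha}\ln n$ must exceed a positive number that depends only on $K$ and $\eta$. This proves the first half of (a).

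\emph{A path that exchanges two spheres.} Let $c_1\le1$ be a constant, let $L=4/(c_1\epsilon)$, and suppose that $n\ge4L$ and that $\epsilon$ is small. Consider any $u\in P_0$ with these three properties:

(i) $\xi\le\epsilon^{1/2}$;

(ii) $g_b\ge c_1\epsilon$ for all bonds within distance $2L$ of the origin;

(iii) $|u_{e_1}-u_0-\zeta|\le c_1\epsilon/4$, for a given vector $\zeta$.

We exchange the spheres $0$ and $e_1$, working in the frame where $u_0=0$. Put $z=e_1/2$ and
\[
\psi(y)=2\,\frac{y-z}{|y-z|}\Big(1-\frac{|y-z|}{L}\Big)_+ ,
\]
repeated periodically. The radial strain of this field is at least $-2/L$ and its tangential strain is nonnegative. Hence
\begin{equation}
(j-i)\cdot(\psi_j-\psi_i)\ge-(2/L)|j-i|^2 .
\label{mono}
\end{equation}
This remains true when we reset $\psi_0=\psi_{e_1}=0$. Indeed, if $i$ is one of these two sites, then $(j-i)\cdot\psi_j\ge0$ for $|j-z|<L$, and the other periodic copies of the support are more than $L$ away.

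In the first stage we add $t\psi$ to $u$, with $t$ going from $0$ to $1$. By Eq.~(\ref{mono}) each affected gap falls by at most $2/L=c_1\epsilon/2$, so neighbors do not overlap. Other pairs stay at least $|j-i|(1-C\xi-2/L)>1$ apart. At $t=1$ every center except the chosen two is at least $2$ from $z$.

In the second stage we move the two spheres apart along $e_1$, each by $0.1$, and shift them by $\zeta$ and $-\zeta$ respectively. We translate them along opposite semicircles of radius $0.6$, and then move each inward by $0.1$. They stay within $0.7$ of $z$, and so clear of the other spheres. Between the outward and inward moves they are more than $1$ apart.

After relabeling, the configuration is $u'+\psi$. By (iii), $u'$ differs from $u$ only at the two sites, and there by at most $c_1\epsilon/4$. Its gaps within $2L$ of the origin are therefore at least $c_1\epsilon/2$. So the inward move is allowed, and so is the third stage, in which $\psi$ is removed.

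This path runs from $\Omega$ to $\Omega'$. It has the form $u+\gamma(t)$, where $\gamma$ depends on $\zeta$ but not on $u$, and its length $\mathcal L$ is at most $CL^{d/2}$. The choice $u=0$, $\zeta=0$, $c_1=1$ and $\epsilon=16/n$ proves the second half of (a), since a path stays allowed when the spheres are made smaller.

\section{Dynamics of the hard-sphere crystal}
\label{dyn}

We now assume Eq.~(\ref{window}) and take $\epsilon$ small. Put $\ell=\ln(1/\epsilon)$ and $\mu=\epsilon\ell^2$, and note that $\ln N\le4\ell$.

By Eq.~(\ref{joint}), all but a fraction $qN\exp(-\ell^2/3)$ of $P_0$ has $|s_b|\le\mu$ on every bond. By Eq.~(\ref{korn}) these configurations have
\begin{equation}
\xi\le C\epsilon\ell^3 .
\label{typical}
\end{equation}
They belong to $\Omega$, so $Z\ge V_0/2$.

\emph{The volume of the shell.} The allowed region is not convex, but we can cover it with polytopes. For an allowed $u$ with $\xi\le2\eta$, round each $s_b$ toward zero to a multiple $\bar s_b$ of $\mu$. Put $Q=\sum_b|\bar s_b|$ and $y_b=|(\mathcal G\bar s)_b|^2$, both of which depend only on $\bar s$. By Eq.~(\ref{korn}),
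\[
\tfrac12|\nabla_bu|^2\le y_b+\epsilon',\qquad\sum_by_b\le C\eta Q,
\]
where $\epsilon'=C\epsilon^2\ell^6$. Equation~(\ref{allowed}) then places all configurations with a given $\bar s$ in the polytope $P(h)$ with
\[
h_b=\epsilon+\epsilon'+y_b-(\bar s_b)_+ .
\]

If $\bar s_b<0$, then $\mu\le|\bar s_b|\le\epsilon+\epsilon'+y_b$, which implies $|\bar s_b|\le2y_b$. For small $\eta$ it follows that
\[
\sum_b(h_b-\epsilon)\le qN\epsilon'+3\sum_by_b-Q\le qN\epsilon'-Q/2 .
\]
By Eq.~(\ref{BM}), $V(h)\le V_0\exp[CN\epsilon\ell^6-Q/(6\epsilon)]$.

There are at most $(2qN)^m\le\exp(m\ell^2/12)$ choices of $\bar s$ with $Q=m\mu$. Summing over $m$, the allowed configurations with $\xi\le2\eta$ and $Q\ge Q_0$ have volume at most
\begin{equation}
2V_0\exp\big[CN\epsilon\ell^6-Q_0/(12\epsilon)\big].
\label{volume}
\end{equation}
Equation~(\ref{window}) gives $N\epsilon\le\epsilon^{-d+\kappa}$. Taking $Q_0=0$, we obtain
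\begin{equation}
Z\le V_0\exp(C\epsilon^{-d}).
\label{Zupper}
\end{equation}

For a configuration in the shell, apply Eq.~(\ref{crack}) with $R$ the largest power of $K$ below $\epsilon^{-1+\alpha}$. The terms that do not contain $Q$ are negligible, because $\mu R^{1+\alpha}\ell\le\epsilon^{\alpha^2}\ell^3\to0$. Hence
\[
Q\ge c\eta R^{d-1-\alpha}/\ell\ge\epsilon^{1-d+\kappa/2},
\]
where we used $(1-\alpha)(d-1-\alpha)=d-1-\kappa/2+\alpha^2$. Inserting this in Eq.~(\ref{volume}), the volume of the shell obeys
\begin{equation}
V_{\rm shell}/Z\le\exp(-3\epsilon^{-d+\kappa}).
\label{shell}
\end{equation}

\emph{Lower bounds on the escape time.} Let $\Psi$ equal $0$ on $\Omega$, $(\xi-\eta)/\eta$ on the shell, and $1$ elsewhere. Its gradient vanishes outside the shell and is at most $\sqrt2/\eta$ in size. Its level sets with values in $(0,1)$ are dividing surfaces. The coarea formula and Eq.~(\ref{cap}) give
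\[
Z^\ddagger\le\frac{\sqrt2\,V_{\rm shell}}{\eta},\qquad
\frac1{\tau_B}\le\frac{2V_{\rm shell}}{\eta^2Z}.
\]
With Eq.~(\ref{shell}), these are the lower bounds in (b).

The Newtonian flow is defined for almost all initial conditions and preserves the equilibrium measure~\cite{CIP}. Along a trajectory that starts in $\Omega$ and reaches $\xi=2\eta$ by time $t$, the integral of $|v\cdot\partial\Psi|$ over $[0,t]$ is at least $1$, where $v$ is the velocity in configuration space. Integrate this quantity over the whole equilibrium measure and use its invariance. Since the Maxwellian mean of $|v\cdot\partial\Psi|$ is at most $|\partial\Psi|$, the probability of such a trajectory is at most
\[
\frac tZ\int|\partial\Psi|\le\frac{\sqrt2\,t\,V_{\rm shell}}{\eta Z}.
\]
This proves (c). No assumption about ergodicity or recrossings is involved.

\emph{Upper bounds on the escape time.} We shall show that a large enough set of configurations has properties (i)--(iii) of Sec.~\ref{config}.

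The first step is to show that many gaps are seldom small at once. Take $m$ bonds with no common sites, and an integer $p$. Consider the part of $P_0$ in which all of them have $g_b<\epsilon/p$. Shift the forward end of each of these bonds along the bond by one of the amounts $0,\epsilon/p,\dots,(p-1)\epsilon/p$. This produces $p^m$ disjoint translates of that part. All of them lie in one polytope $P(h)$ with $\sum_b(h_b-\epsilon)\le2qm\epsilon$. By Eq.~(\ref{BM}), the part has probability at most $[\exp(2d)/p]^m$.

Let $J$ be the averaging operator $(Ju)_i=\langle u\rangle_{i,\lceil\ell\rceil}$. The gap $g_b(Ju)$ is the mean of $m'\ge\ell^2$ gaps on parallel bonds. If it is below $\epsilon/(2p)$, then at least half of these gaps are below $\epsilon/p$, and among them are at least $m'/4$ on bonds with no common sites. The probability of this is at most $2^{m'}[\exp(2d)/p]^{m'/4}$. That is less than $\exp(-\ell^2)$ if $p$ is a large enough constant. Hence at least half of $P_0$ satisfies both Eq.~(\ref{typical}) and
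\[
g_b(Ju)\ge\epsilon/(2p)\quad\text{for all }b .
\]

To this half we apply the linear map
\[
(\Phi u)_i=u_i-\chi_i(u-Ju)_i,\qquad\chi_i=\tfrac14\exp(-|i|/L),
\]
where $|i|$ is the periodic distance from the origin, $L=4/(c_1\epsilon)$, and $c_1=\exp(-3)/(16p)$. We set $C_0=16/c_1$, so that $n\ge4L$. For $b=(i,e)$,
\begin{align*}
g_b(\Phi u)&=(1-\chi_i)g_b(u)+\chi_ig_b(Ju)\\
&\quad-(\nabla_b\chi)\,e\cdot(u-Ju)_{i+e}.
\end{align*}
Here $|\nabla_b\chi|\le C\epsilon\chi_i$ and $|u-Ju|\le C\epsilon\ell^4$, so $g_b(\Phi u)\ge\chi_i\epsilon/(4p)$. The image therefore lies in $P_0$ and has property (ii). It still satisfies Eq.~(\ref{typical}), with a larger constant, and so has property (i).

The matrix $\chi(1-J)$ has the same eigenvalues as the symmetric matrix $\chi^{1/2}(1-J)\chi^{1/2}$, and these lie in $[0,1/2]$. Thus
\[
\det\Phi\ge\exp\Big(-2d\sum_i\chi_i\Big)\ge\exp(-CL^d).
\]
Since $\Phi$ fixes rigid translations, this is also its Jacobian on configuration space.

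Finally, the values of $u_{e_1}-u_0$ in the image can be covered by $C\ell^{3d}$ balls of radius $c_1\epsilon/4$. Let $\zeta$ be the center of the ball that carries the most volume. We obtain a set $E\subset\Omega$ on which (i)--(iii) hold, with volume
\begin{equation}
|E|\ge V_0\exp(-C\epsilon^{-d}).
\label{E}
\end{equation}

For each $u\in E$ the path $u+\gamma(t)$ meets any given dividing surface. So $E$ lies in the region swept out when that surface is translated along $-\gamma$, and $|E|\le\mathcal LZ^\ddagger$. Likewise, any $\Psi$ in Eq.~(\ref{cap}) rises by $1$ along each path. The Cauchy--Schwarz inequality, followed by integration over $E$, gives $|E|\le\mathcal L^2\int|\partial\Psi|^2$. Together with Eqs.~(\ref{Zupper}) and (\ref{E}), these are the upper bounds in (b).

\section{The crystal with a vacancy}
\label{vac}

Now remove the sphere at the origin, and define $\xi$ using the remaining bonds. To reuse the preceding estimates, give the empty site a fictitious displacement $u_0$ anywhere within $\epsilon$ of $u_{e_1}$. This multiplies volumes by a factor of order $\epsilon^d$, which is harmless. When $\xi\le2\eta$, the $2q$ fictitious bonds have $|\nabla_bu|\le C\eta$. On them Eq.~(\ref{allowed}) holds with an extra term $-C\eta$ on the right.

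We first recover Eq.~(\ref{spread}) for $R\le n/3$. The extra term adds $C\eta^2r^{-d}$ to Eq.~(\ref{cacc}). In the derivation of Eq.~(\ref{line}) it affects only the $O(r)$ sites of a box that lie on lattice lines through a nearby copy of the vacancy. So it adds a further $C\eta r^{1-d}$ to $\Delta$. For small $K\eta$ the recursion becomes, with a new constant $C_1$,
\begin{equation}
A(r)\le C_1\big[A(Kr)+\eta r^{1-d}\big].
\label{vacrec}
\end{equation}

This says nothing at $r=1$, so the first step needs a separate argument. Take a real bond with $|\nabla_bu|\ge\eta$. From each of its ends, run the argument for Eq.~(\ref{line}) with single sites in place of boxes, with $\rho=K$, and with a common vector $a$. At the first of the $d$ steps, take for $W$ the span of the direction to the nearest copy of the vacancy. At every step omit the values of $|m|$, at most $q$ in number, that lead onto a lattice line through the vacancy. No fictitious bond is then used, and
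\[
\eta\le C\big[A(K)+K\eta^2\big].
\]
For small $K\eta$ this gives $A(K)\ge c_2\eta$, where we may take $c_2\le1$. If $K$ is also chosen larger than $2C_1/c_2$, induction with Eq.~(\ref{vacrec}) gives $A(K^j)\ge c_2\eta(2C_1)^{1-j}$. This is Eq.~(\ref{spread}).

The other changes are small. In the proof of (a), $\sum_b|s_b|$ increases by at most $C\eta$, which is negligible in Eq.~(\ref{crack}) because $\alpha<d-1$. In the covering by polytopes we add $C\eta$ to $y_b$ on the fictitious bonds. This adds $C\eta/\epsilon$ to the exponent in Eq.~(\ref{volume}), which is negligible beside $\epsilon^{-d+\kappa/2}$.

The lower bounds on $Z$ and $|E|$ follow on deleting sphere $0$ from the configurations used in Sec.~\ref{dyn}, since that sphere ranges over a bounded volume. The exchange path becomes a hop of sphere $e_1$ into the vacancy. This completes the proof of the theorem.

\section{Larger systems and other inherent states}
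\label{disc}

The theorem shows how the large-$N$ argument of Ref.~\cite{BJ} must be changed for a crystal. By (a), the extra volume needed for a change of neighbors is that of $N^{1-1/d+o(1)}$ spheres, not of order one sphere. Inserting this value in Eq.~(\ref{BJrate}) does not repair the argument, because it gives $\ln\tau=N^{1-1/d+o(1)}/\epsilon$. That exceeds the upper bound (\ref{main}) once $n\epsilon$ grows as a power of $1/\epsilon$. Beyond the neck, the spheres can rearrange within a region of size $1/\epsilon$. A length of the same order was identified as the point-to-set length of disks in a channel~\cite{GM1}. There $\ln\tau$ grows as its first power, and here as its $d$th power.

The upper limit on $N$ in Eq.~(\ref{window}) comes from the term $CN\epsilon\ell^6$ in Eq.~(\ref{volume}), which accounts for the curvature of the spheres throughout the box. Equation~(\ref{tail}) suggests that the barrier per site keeps its form for all larger $N$, but we have proved a bound of this kind only for the linearized system. We have not decided whether the loss $\kappa$ in the exponent can be removed. The proofs use the symmetry and the straight rows of the lattice, so they do not cover amorphous inherent states, clusters of vacancies, or the alpha relaxation of the fluid.

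To summarize, transition state theory for close-packed disks and spheres can be carried through with controlled errors for a diverging number of particles. It gives a generalized VFT law, with $\delta=2$ for disks and $\delta=3$ for spheres. The law arises within a single inherent state and needs no hypothesis on the Stillinger map.

\end{document}
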